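\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[comma,authoryear]{natbib}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pa}{pa}

\title{A Short Proof of the Equivalence Theorem for\\ Partially Homoscedastic Linear Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A partially homoscedastic linear Gaussian model is specified by a directed acyclic graph (DAG) and a partition of its nodes into blocks with a common error variance. Wu and Drton proved that two DAGs yield the same such model exactly when they share their skeleton, their unshielded colliders, and the parents of every node whose block is not a singleton. We give a short, self-contained proof. It describes the model by a single determinant equation together with equalities of residual variances. Sufficiency follows by factoring the determinants, and necessity by evaluating the description at one $2\times2$ and one $3\times3$ matrix. The proof needs no treks, no $d$-separation and no classification of constraints. The classical criterion for equivalence of Gaussian DAG models is not assumed and comes out as a special case.
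\end{abstract}

\section{Introduction}

A linear structural equation model (SEM) expresses each variable as a linear function of its direct causes plus an independent error, and a directed acyclic graph (DAG) records which causes are allowed. Causal discovery seeks this DAG from data, so a first question is which DAGs give the same set of distributions. For Gaussian errors with unrestricted variances, these are the DAGs with a common skeleton and common unshielded colliders \citep{frydenberg,verma}. If all error variances are equal, then the DAG is identifiable \citep{peters}.

\citet[Theorem 4.1]{wu} answered the question for all intermediate cases, in which error variances agree within the blocks of a given partition. Their theorem underlies the identification of total effects in \citet{strieder}, and \citet{boege} carry the study of such constraints over to models that also have equal edge coefficients. The original proof, the simplest we have found in the literature, proceeds by classifying constraints. Using the trek rule and a case analysis of directed paths, it finds all pairs of conditioning sets for which the conditional variances of two nodes in a block agree throughout the model. It adapts a construction of \citet{geiger} to show that $d$-separation remains complete. It then invokes the description of Gaussian DAG models by $d$-separation and the classical Markov equivalence theorem.

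In this paper, we prove the same theorem without any of these steps. The main observation is that the variance assumption can be tested one edge at a time. Give a single edge weight one, all other edges weight zero, and all errors variance one. A DAG that reverses this edge needs error variances $\frac12$ and $2$ at its endpoints and $1$ everywhere else, so neither endpoint can share its variance with another node. The remaining parts of the theorem follow from a determinant equation.

Several ingredients have earlier sources. Setting most edge weights to zero is a device of \citet{geiger}, and \citet{wu} use a single nonzero weight in the first case of their classification. What we add here is that, when two DAGs are compared directly, single edges already detect every difference between parent sets that matters. The determinant equation is the Gaussian form of a familiar entropy criterion for DAG models; compare the standard imsets of \citet{studeny}. The factorization in our proof of sufficiency is the passage to the characteristic imset of \citet[Section 3]{hemmecke}, and we adapt their use of a terminal node to see that it depends only on the skeleton and the unshielded colliders. Everything we need from these sources is proved below.

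Section~\ref{sec:bg} fixes notation. Section~\ref{sec:ph} describes the models by determinants, Section~\ref{sec:eq} proves the equivalence theorem, and Section~\ref{sec:disc} comments on the argument.

\section{Background}\label{sec:bg}

\subsection{Graph terminology}

Let $G=(V,E)$ be a DAG on a finite set $V$, and write $\pa_G(i)=\{k:k\to i\in E\}$. Two nodes are \emph{adjacent} if an edge joins them, and the \emph{skeleton} is the set of adjacent pairs. An \emph{unshielded collider} is a configuration $a\to c\leftarrow b$ with $a$ and $b$ distinct and not adjacent. Every DAG has a \emph{topological order}, that is, a linear order of $V$ in which all edges point forward.

\subsection{Linear structural equation models}

Let $\mathbb{R}^E$ consist of the real $V\times V$ matrices $\Lambda=(\lambda_{ki})$ with $\lambda_{ki}=0$ unless $k\to i\in E$. For $\Lambda\in\mathbb{R}^E$ and $\boldsymbol\omega\in(0,\infty)^V$, consider the equations
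\begin{equation}\label{eq:sem}
X_i=\sum_{k\in\pa_G(i)}\lambda_{ki}X_k+\varepsilon_i,\qquad i\in V,
\end{equation}
with independent errors $\varepsilon_i\sim N(0,\omega_i)$. In a topological order, $I-\Lambda$ is triangular with unit diagonal. Hence $\det(I-\Lambda)=1$, and the solution $X$ has covariance matrix
\[
\phi_G(\Lambda,\boldsymbol\omega)=(I-\Lambda)^{-T}\diag(\boldsymbol\omega)(I-\Lambda)^{-1}.
\]

\subsection{Two facts about determinants}

Let $X\sim N(0,\Sigma)$ with $\Sigma$ positive definite, and put $d_A=\det(\Sigma_{A,A})$ for $A\subseteq V$, with $d_\emptyset=1$. For $i\notin A$, the Schur complement formula gives the variance of the residual in the linear regression of $X_i$ on $X_A$ as
\begin{equation}\label{eq:schur}
\var[X_i\mid X_A]=d_{A\cup\{i\}}/d_A.
\end{equation}

We also use the equality case of Hadamard's inequality: \emph{a positive definite matrix whose determinant equals the product of its diagonal entries is diagonal.} Indeed, after the matrix is rescaled to a correlation matrix, its eigenvalues have arithmetic and geometric mean one, so they all equal one.

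\section{Partial homoscedasticity}\label{sec:ph}

\subsection{Setup}

\begin{definition}[\citealp{wu}]
For a DAG $G=(V,E)$ and a partition $\Pi$ of $V$, the \emph{partially homoscedastic linear Gaussian model} comprises the normal distributions whose covariance matrix lies in
\[
M_{G,\Pi}=\bigl\{\phi_G(\Lambda,\boldsymbol\omega):\Lambda\in\mathbb{R}^E,\ \boldsymbol\omega\in(0,\infty)^V\text{ constant on each block of }\Pi\bigr\}.
\]
\end{definition}

\subsection{Characterization of the models}

Let $\Sigma$ be any positive definite $V\times V$ matrix, not necessarily in the model, and let $X\sim N(0,\Sigma)$. Suppressing $\Sigma$ in the notation, we define the \emph{residual variances} of $G$ and their product by
\[
r_G(i)=\var[X_i\mid X_{\pa_G(i)}],\qquad D_G=\prod_{i\in V}r_G(i).
\]

\begin{proposition}\label{prop:model}
A positive definite matrix $\Sigma$ belongs to $M_{G,\Pi}$ if and only if $D_G=\det\Sigma$ and $r_G$ is constant on each block of $\Pi$.
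\end{proposition}

\begin{proof}
For the ``if'' direction, regress each $X_i$ on its parents and collect the coefficients in $\Lambda\in\mathbb{R}^E$. The residuals have covariance matrix $\Omega=(I-\Lambda)^T\Sigma(I-\Lambda)$, with diagonal $r_G$ and determinant $\det\Sigma=D_G$. By the equality case of Hadamard's inequality, $\Omega$ is diagonal. Thus $\Sigma=\phi_G(\Lambda,r_G)\in M_{G,\Pi}$.

For the ``only if'' direction, let $\Sigma=\phi_G(\Lambda,\boldsymbol\omega)$ with $\boldsymbol\omega$ constant on blocks, and let $X$ solve \eqref{eq:sem}. The vector $X_{\pa_G(i)}$ is a function of errors that precede $i$ in a topological order, so it is independent of $\varepsilon_i$. Hence $r_G=\boldsymbol\omega$, and $\det\Sigma=\prod_i\omega_i=D_G$.
\end{proof}

\begin{example}
As in \citet[Example 3.1]{wu}, let $G_1$ be $1\to3\to2$, let $G_2$ be $1\leftarrow3\leftarrow2$, and let $\Pi=\{\{1,2\},\{3\}\}$. By \eqref{eq:schur}, both DAGs have the determinant equation $d_{13}d_{23}/d_3=\det\Sigma$. They differ in the variance equation, which is $d_1=d_{23}/d_3$ for $G_1$ and $d_2=d_{13}/d_3$ for $G_2$.
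\end{example}

\section{Equivalence classes}\label{sec:eq}

\begin{theorem}[{\citealp[Theorem 4.1]{wu}}]\label{thm:main}
For DAGs $G_1$ and $G_2$ on $V$ and any partition $\Pi$ of $V$, we have $M_{G_1,\Pi}=M_{G_2,\Pi}$ if and only if
\begin{itemize}
\item[(i)] the skeletons of $G_1$ and $G_2$ agree, as do their unshielded colliders, and
\item[(ii)] $\pa_{G_1}(i)=\pa_{G_2}(i)$ whenever the block containing $i$ has at least two elements.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{The ``if'' direction.} Assume (i) and (ii), and fix a positive definite $\Sigma$. By (ii), $r_{G_1}$ and $r_{G_2}$ agree on all blocks that are not singletons. By Proposition~\ref{prop:model}, it therefore suffices to show that $D_{G_1}=D_{G_2}$.

Call $i$ an \emph{apex} of a set $S\subseteq V$ in a DAG $G$ if $i\in S$ and $S\setminus\{i\}\subseteq\pa_G(i)$. By acyclicity, a set has at most one apex. Define positive numbers $m_A$, $A\subseteq V$, by recursion on $|A|$ so that $d_A=\prod_{S\subseteq A}m_S$. They depend only on $\Sigma$. By \eqref{eq:schur}, $r_G(i)$ is the product of the $m_S$ over the sets $S$ with apex $i$. Hence
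\begin{equation}\label{eq:apex}
D_G=\prod_{S\text{ has an apex in }G}m_S.
\end{equation}

Suppose $S$ has apex $i$ in $G_1$, and let $j$ be the last node of $S$ in a topological order of $G_2$. If some $k\in S\setminus\{j\}$ were not adjacent to $j$, then neither $j$ nor $k$ could be the apex $i$. So $j\to i\leftarrow k$ would be an unshielded collider of $G_1$, and thus of $G_2$, contradicting the choice of $j$. Therefore $j$ is adjacent to all other nodes of $S$ and, being last, is an apex of $S$ in $G_2$. By symmetry, the same sets have an apex in both DAGs, and \eqref{eq:apex} gives $D_{G_1}=D_{G_2}$.

\medskip
\emph{The ``only if'' direction.} Assume $M_{G_1,\Pi}=M_{G_2,\Pi}$. We give weight one to one or two edges of $G_1$, weight zero to all others, and variance one to all errors. The resulting $\Sigma$ has determinant one and lies in $M_{G_1,\Pi}=M_{G_2,\Pi}$. With $r=r_{G_2}$, Proposition~\ref{prop:model} yields that
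\begin{equation}\label{eq:test}
\prod_{i\in V}r(i)=1\qquad\text{and}\qquad r\text{ is constant on each block of }\Pi.
\end{equation}
A variable not incident to the chosen edges is standard normal and independent of the vector of all other variables. It has residual variance one and may be dropped from every conditioning set.

First, choose a single edge $a\to b$ of $G_1$. Then
\[
\var[(X_a,X_b)]=\begin{pmatrix}1&1\\1&2\end{pmatrix},\qquad
(r(a),r(b))=
\begin{cases}
(1,1)&\text{if $a\to b$ in $G_2$},\\
(\frac12,2)&\text{if $a\leftarrow b$ in $G_2$},\\
(1,2)&\text{otherwise}.
\end{cases}
\]
The third case violates the product condition in \eqref{eq:test}. In the second, $r$ takes the value $\frac12$ only at $a$ and the value $2$ only at $b$, so $\{a\}$ and $\{b\}$ are blocks. The same holds with $G_1$ and $G_2$ exchanged. Thus the skeletons agree, and an edge can change direction only if both its endpoints form singleton blocks. This proves (ii).

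Second, choose the two edges of an unshielded collider $a\to c\leftarrow b$ of $G_1$. If $G_2$ lacks this collider then, as the skeletons agree, it induces one of three other graphs on $\{a,c,b\}$. By \eqref{eq:schur},
\[
\var[(X_a,X_c,X_b)]=\begin{pmatrix}1&1&0\\1&3&1\\0&1&1\end{pmatrix},\quad
(r(a),r(c),r(b))=
\begin{cases}
(1,2,\frac23)&\text{for }a\to c\to b,\\
(\frac23,2,1)&\text{for }a\leftarrow c\leftarrow b,\\
(\frac23,3,\frac23)&\text{for }a\leftarrow c\to b.
\end{cases}
\]
Each triple has product $\frac43$, contradicting \eqref{eq:test}. By symmetry, the unshielded colliders agree, which proves (i).
\end{proof}

\begin{remark}
The proof treats all partitions alike. For the partition into singletons, it establishes the Gaussian case of the criterion of \citet{frydenberg} and \citet{verma}. For $\Pi=\{V\}$, it shows that distinct DAGs have distinct equal variance models.
\end{remark}

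\begin{remark}
The proof also shows that if two models differ, then one of them, say $M_{G_1,\Pi}$, contains a matrix outside the other that has unit error variances and at most two nonzero edge weights. The difference is not confined to such sparse parameters. The conditions of Proposition~\ref{prop:model} for $G_2$ are rational equations in the edge weights and block variances of $G_1$, with denominators that never vanish. An equation that fails at one point therefore fails almost everywhere, and so almost all parameters for $G_1$ give a matrix outside $M_{G_2,\Pi}$.
\end{remark}

\section{Discussion}\label{sec:disc}

Deciding whether two partially homoscedastic models coincide does not require knowing all the constraints they satisfy. It is enough to condition on parent sets, and the two conditions of Theorem~\ref{thm:main} then match the two conditions of Proposition~\ref{prop:model}. The determinant equation encodes the skeleton and the unshielded colliders, while the equalities among residual variances fix the edges at nodes that share a variance. No path with more than two edges is ever examined.

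The longer route of \citet{wu} yields further information, namely the full lists of conditional independence and equal variance constraints in their Proposition 3.1 and Theorem 3.3. We neither use nor reprove these results, nor their algorithm for constructing a graph that represents an equivalence class.

\end{document}
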